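\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\SH}{{\mathbf{SH}}^s_k}
\newcommand{\Sm}{{\mathcal S}m_k}
\newcommand{\Sus}{\Sigma^{\infty}_s}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Hzero}{{\mathbf H}_0^{\aone}}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\title{{\bf Stable $\aone$-homotopy and Nishimura's lemma}}
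\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok and Haesemeyer that $S^1$-stable $\aone$-homotopy theory detects rational points on smooth proper varieties. The proof works over every field, and also with rational coefficients. It uses neither $R$-equivalence nor the stable $\aone$-connectivity theorem.
\end{abstract}

\section{Introduction}
Fix a field $k$ and a smooth proper variety $X$ over it. A rational point is a section of $X \to \Spec k$, and one can ask whether a section up to homotopy forces a genuine one to exist. In the unstable $\aone$-homotopy category it does \cite[\S 3 Remark 2.5]{MV}. Asok and Haesemeyer \cite{AH} proved that it still does after the simplicial circle is inverted. In this note we deduce their theorem directly from Nishimura's lemma \cite{Nishimura}, whose short proof we include.

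Let $\SH$ be the $\aone$-homotopy category of $S^1$-spectra over $k$ \cite[Definition 4.1.1]{Morel}. A smooth $k$-scheme $Y$ has a suspension spectrum $\Sus Y_+$ in this category. Sheafifying $U \mapsto \Hom_{\SH}(\Sus U_+,\Sus Y_+)$ in the Nisnevich topology gives the sheaf $\bpi_0^s(Y_+)$.

\begin{thmintro}[Asok--Haesemeyer]
\label{thm:main}
Let $k$ be any field. For a smooth proper $k$-variety $X$, these statements are equivalent:
\begin{itemize}
\item[i)] $X(k) \neq \emptyset$;
\item[ii)] the structure map $p: \Sus X_+ \to \Sus \Spec k_+$ has a section in $\SH$;
\item[iii)] the induced map $\bpi_0^s(X_+) \to \bpi_0^s(\Spec k_+)$ is a split epimorphism of sheaves.
\end{itemize}
\end{thmintro}

Only (iii) $\Longrightarrow$ (i) needs an argument. For a connected smooth $k$-scheme $U$, put
\[
M(U) =
\begin{cases}
0 & \text{if $X$ has a point over every residue field of $U$,}\\
\Z & \text{otherwise.}
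\end{cases}
\]
For formal reasons this is an $\aone$-invariant presheaf with $M(X) = 0$. Nishimura's lemma says that $M(U)$ can be read off at the generic point of $U$, and it follows that $M$ is represented by an object of $\SH$. A section of $p$ therefore embeds $M(\Spec k)$ in $M(X) = 0$, so $X$ has a $k$-point. Remark \ref{rem:coefficients} treats the $\aone$-derived category with coefficients in $\Q$, or in any non-zero commutative ring.

\begin{remintro}
The proof in \cite{AH} first identifies $\bpi_0^s(X_+)$ with the $\aone$-homology sheaf $\Hzero(X)$, using Morel's stable connectivity theorem. It then maps this sheaf to $\Z(\bpi_0^{b\aone}(X))$, where $\bpi_0^{b\aone}(X)$ is the sheaf $U \mapsto X(k(U))/R$ of Asok and Morel \cite[Theorem 6.2.1]{AM}. The geometric difficulty lies in the existence of that sheaf. To restrict along a non-dominant morphism one has to specialize points, and one must prove that the resulting $R$-equivalence class is independent of the representative and of the way of specializing. A theorem of Kahn and Sujatha \cite[Theorem 6.6.3]{KS} gives another route to the same sheaf; see \cite{CK}. Later, Shimizu \cite{Shimizu} (assuming resolution of singularities) and Koizumi \cite{Koizumi} showed that $\Hzero(X) \cong \Z(\bpi_0^{b\aone}(X))$, and Maity \cite{Maity} extended this to singular proper schemes over perfect fields. These computations say more than Theorem \ref{thm:main}, but they too reach rational points through the sheaf of $R$-equivalence classes.

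In hindsight, $M$ is the cokernel of $\Z(\bpi_0^{b\aone}(X)) \to \Z$. The simplification here is that this cokernel is all one needs, and that it can be defined without constructing the source. It records only whether a point exists, so two specializations never have to be compared.
\end{remintro}

\subsubsection*{Acknowledgements}
The idea of testing a stable section against a birational sheaf with no higher Nisnevich cohomology is due to Asok and Haesemeyer. Proposition \ref{prop:strict} is an instance of the principle in \cite[Lemma 2.4]{AH}; we prove it by the standard device of pushing forward from the generic point. The induction proving Lemma \ref{lem:nishimura} is classical; compare \cite{Suzuki}.

\section{Proof of Theorem \ref{thm:main}}
We denote by $\Sm$ the category of smooth separated $k$-schemes of finite type, and by $\kappa(u)$ the residue field of a point $u$. Sheaves and cohomology always refer to the Nisnevich topology. The cohomology of a scheme $U$ can be computed on its small site $U_{\Nis}$.

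By the definition of the topology, every cover of the spectrum of a field has a section. We use this in two ways.
\begin{itemize}
\item[(a)] On $\Sm$, sheafification does not change sections over $\Spec k$, and taking these sections is an exact functor on abelian sheaves.
\item[(b)] If $\eta$ is the spectrum of a field, each object of $\eta_{\Nis}$ is a finite disjoint union of spectra of fields. So a presheaf on $\eta_{\Nis}$ that turns finite disjoint unions into products is a sheaf, and an exact sequence of abelian sheaves on $\eta_{\Nis}$ is exact on sections over every object.
\end{itemize}

\subsubsection*{Eilenberg--Mac Lane spectra}
An abelian sheaf $F$ on $\Sm$ is \emph{strictly $\aone$-invariant} if $H^i(U,F) \to H^i(U \times \aone,F)$ is bijective for all $i$ and all $U \in \Sm$. Before $\aone$-localization, the Eilenberg--Mac Lane spectrum $HF$ represents sheaf cohomology: stable homotopy classes of maps $\Sus U_+ \to HF[i]$ form the group $H^i(U,F)$. Strict $\aone$-invariance thus says exactly that $HF$ is $\aone$-local, and $\aone$-localization does not change maps into a local object. For such $F$ we therefore have
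\begin{equation}
\label{eq:rep}
\Hom_{\SH}(\Sus U_+,HF) = F(U),
\end{equation}
naturally in $U \in \Sm$. See \cite[\S\S 3--4]{Morel} for these foundations. We need nothing else from $\aone$-homotopy theory.

\subsection{Bad points and Nishimura's lemma}
From now on $X$ is as in Theorem \ref{thm:main}.

\begin{defn}
A point $u$ of a noetherian $k$-scheme $U$ is \emph{bad} if $X(\kappa(u)) = \emptyset$. Let $N(U)$ be the set of connected components of $U$ that contain a bad point, and let
\[
M(U) = \Z^{N(U)}
\]
be the group of integer-valued functions on this set.
\end{defn}

A $k$-morphism $f: V \to U$ sends bad points to bad points, because $\kappa(f(v))$ embeds in $\kappa(v)$ over $k$. So $N$ is a subfunctor of the functor of connected components, and $M$ is a presheaf turning finite disjoint unions into products. The projection $U \times \aone \to U$ and the zero section induce mutually inverse bijections on connected components, hence also on $N$. Thus
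\begin{equation}
\label{eq:invariance}
M(U) \stackrel{\sim}{\longrightarrow} M(U \times \aone).
\end{equation}
Properness of $X$ enters only through the next lemma.

\begin{lem}[Nishimura]
\label{lem:nishimura}
If a connected scheme $U \in \Sm$ has a bad point, then its generic point is bad.
\end{lem}

\begin{proof}
The local rings of $U$ are regular, with fraction field $k(U)$. So it suffices to show, for a regular local $k$-algebra $(A,\mathfrak m)$, that $X(\Frac A) \neq \emptyset$ implies $X(A/\mathfrak m) \neq \emptyset$. We use induction on $\dim A$, the case of dimension $0$ being trivial. If $\dim A > 0$, choose $t \in \mathfrak m \setminus \mathfrak m^2$. Then $A/tA$ is regular local of smaller dimension, and $A_{(t)}$ is a discrete valuation ring with fraction field $\Frac A$ and residue field $\Frac(A/tA)$. By the valuative criterion of properness, a point of $X$ over $\Frac A$ extends to $A_{(t)}$, and so gives a point over $\Frac(A/tA)$. Now apply the induction hypothesis to $A/tA$.
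\end{proof}

\subsection{Strict $\aone$-invariance and the main result}

\begin{prop}
\label{prop:strict}
The presheaf $M$ is a strictly $\aone$-invariant sheaf on $\Sm$.
\end{prop}

\begin{proof}
In view of \eqref{eq:invariance}, it is enough to show that for each connected $U \in \Sm$ the restriction $M_U$ of $M$ to $U_{\Nis}$ is a sheaf with no higher cohomology. Let $j: \eta \to U$ be the generic point, and let $M_\eta$ be the restriction of $M$ to $\eta_{\Nis}$. It is a sheaf by (b).

For $V$ in $U_{\Nis}$, the scheme $V \times_U \eta$ consists of the generic points of the components of $V$, with their residue fields. By Lemma \ref{lem:nishimura}, the map $N(V \times_U \eta) \to N(V)$ is bijective. In other words,
\[
M_U = j_* M_\eta,
\]
and in particular $M_U$ is a sheaf. The functor $j_*$ preserves injectives, as any direct image does, and both $j_*$ and $\Gamma(\eta,-)$ are exact by (b). Hence $H^i(U,M_U) = H^i(\eta,M_\eta) = 0$ for $i > 0$.
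\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Functoriality gives (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii). Assume (iii), or merely that the map in (iii) is an epimorphism. Write $\mathbf 1 = \Sus \Spec k_+$. Taking sections over $\Spec k$ and using (a), we find that
\[
p_*: \Hom_{\SH}(\mathbf 1,\Sus X_+) \longrightarrow \Hom_{\SH}(\mathbf 1,\mathbf 1)
\]
is surjective. A preimage of the identity is a section of $p$. Now apply $\Hom_{\SH}(-,HM)$. By Proposition \ref{prop:strict} and \eqref{eq:rep}, we obtain that
\[
p^*: M(\Spec k) \longrightarrow M(X)
\]
is injective. No point $x \in X$ is bad, since $\Spec \kappa(x) \to X$ is an element of $X(\kappa(x))$. So $M(X) = 0$, and therefore $M(\Spec k) = 0$. This says that the point of $\Spec k$ is not bad, that is, $X(k) \neq \emptyset$.
\end{proof}

\begin{rem}
\label{rem:coefficients}
The same proof gives the homological and rationalized versions of the theorem stated in \cite{AH}. Let $\Lambda$ be a non-zero commutative ring, such as $\Z$ or $\Q$, and work in the derived category of sheaves of $\Lambda$-modules on $\Sm$. Let $C(U)$ be the $\aone$-localization of the free sheaf of $\Lambda$-modules on $U$, and let $\Hzero(U,\Lambda)$ be its zeroth homology sheaf. Then \emph{$X(k) \neq \emptyset$ if and only if $\Hzero(X,\Lambda) \to \Hzero(\Spec k,\Lambda) = \Lambda$ is an epimorphism, and in that case the map splits.}

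Indeed, a rational point gives a splitting. Conversely, (a) shows that
\[
\Hzero(U,\Lambda)(\Spec k) = \Hom(C(\Spec k),C(U)),
\]
so an epimorphism yields a section of $C(X) \to C(\Spec k)$. The proof of Proposition \ref{prop:strict} applies unchanged to $M_\Lambda(U) = \Lambda^{N(U)}$. Hence $M_\Lambda$ is $\aone$-local and $\Hom(C(U),M_\Lambda) = M_\Lambda(U)$. As before, $M_\Lambda(\Spec k)$ embeds in $M_\Lambda(X) = 0$. Since $\Lambda \neq 0$, we conclude that $X(k) \neq \emptyset$.
\end{rem}

\end{document}
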